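\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tu}{\tilde{u}}

\begin{document}

\begin{center}
{\LARGE\textbf{An Exotic Lagrangian Torus in $\CP^2$\\[4pt] via Blaschke Products}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of Vianna's theorem that $\CP^2$ contains a monotone
Lagrangian torus which bounds 10 families of Maslov index 2 holomorphic discs and
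is Hamiltonian isotopic to neither the Clifford nor the Chekanov torus. The torus
is defined by fixing the absolute values of a conic, a cubic and a quintic. Its
discs are pairs of Blaschke products subject to two divisibility conditions, and
they can be listed by hand.
\end{abstract}

\tableofcontents

\section{Introduction}

The first known monotone Lagrangian torus in $\CP^2$ was the Clifford torus, and
the second came from a construction of Chekanov \cite{CHE,CS}. They can be told
apart by counting holomorphic discs of Maslov index 2, an invariant that goes back
to Eliashberg and Polterovich \cite{EP}. Such discs occur in three relative
homotopy classes for the Clifford torus \cite{CHO} and in four for the Chekanov
torus \cite{CS,DA07}. Galkin and Usnich \cite{GU} predicted a torus for each Markov
triple. In \cite{V14}, Vianna constructed the next one, called $T(1,4,25)$, and
found ten classes. His computation follows the discs through a degeneration of
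$\CP^2$ to $\CP(1,1,4)$ and requires a delicate asymptotic analysis.

Later proofs treat all Markov triples, starting from almost toric fibrations or
toric degenerations. The tori were distinguished by the Newton polygons of their
disc counts by Vianna \cite{V16} and by Galkin and Mikhalkin \cite{GM}. They can
also be distinguished by displacement energy; see Brendel \cite{Br}, who follows an
idea of Chekanov and Schlenk. These arguments do not determine all the families of
discs. The full count follows from the wall-crossing formula of Pascaleff and
Tonkonog \cite{PT}, proved with Floer theory relative to a Donaldson divisor, or
from the tropical formula of Venugopalan and Woodward \cite{VW}, proved by neck
stretching.

The purpose of this paper is to prove the main theorem of \cite{V14}, including the
multiplicities, without degenerations, almost toric fibrations or Floer theory. As
in \cite{V14}, a \emph{family} means the moduli space of discs in one relative
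homotopy class.

\begin{theorem}\label{main}
There is a monotone Lagrangian torus $L$ in $(\CP^2,\omega_{FS})$ with the following
properties.
\begin{itemize}
\item[(a)] For an integrable complex structure compatible with $\omega_{FS}$, the
torus $L$ bounds exactly 10 families of Maslov index 2 holomorphic discs. These discs
are regular and count with the same sign. The numbers of discs through a point of $L$
in the ten families are
$$1;\qquad 2,\,4,\,2;\qquad 1,\,5,\,10,\,10,\,5,\,1.$$
\item[(b)] No symplectomorphism of $\CP^2$, and in particular no Hamiltonian isotopy,
takes $L$ to the Clifford torus or to the Chekanov torus.
\end{itemize}
\end{theorem}

The idea is to choose the torus so that its discs are easy to find, and to choose the
K\"ahler form afterwards. We use homogeneous polynomials $F,Q,P$ of degrees $3,2,5$
which form a birational coordinate system on $\C^3$ and satisfy
$$P \mid F^2+Q^3, \qquad Q \mid F^5+P^3 .$$
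The torus is obtained by fixing $|F|$, $|Q|$ and $|P|$. Along a holomorphic disc these
three polynomials become multiples of Blaschke products, and Maslov index 2 means that
$F$ can be taken to be the coordinate $w$ of the disc. We are left with the equations
$P\mid w^2+Q^3$ and $Q\mid w^5+P^3$ in one variable. For instance, if $P$ is constant,
then the zeros of $Q$ form an arbitrary subset of the five roots of $w^5=-P^3$. This
accounts for the numbers $1,5,10,10,5,1$.

Several ingredients come from earlier work. The nodal cubic $F$, the conic $Q$ and a
variant of the quintic $P$ appear in \cite{V14}, where the quintic is used for
positivity of intersections and for inflation. The simplification here comes from using
it as a coordinate and as an equation of the torus. The relations among the polynomials
are steps of the cluster recursion $x_{n-1}x_{n+1}=1+x_n^3$ of \cite{FZ}; for the
associated geometry of the nodal cubic, see \cite{Or,KV}. Describing discs by Blaschke
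products is the method of Cho and Oh in the toric case \cite{CHO,CO}, which Auroux has
applied to non-toric examples \cite{DA07,DA23}. Making a totally real torus Lagrangian
by means of a plurisubharmonic function is in the spirit of Duval and Sibony \cite{DS}.
The splitting that gives regularity is the one used in \cite{V14}, and we reprove it.
Apart from standard facts about the $\bar\del$ operator on a disc and its orientation,
we quote only the invariance of the disc count and the counts for the Clifford and
Chekanov tori. These are stated in section \ref{exotic}.

In section \ref{torus}, we define the torus. In section \ref{discs}, we find all of its
Maslov index 2 discs for the standard complex structure, and we check regularity and
signs. In section \ref{monotone}, we write down a K\"ahler form for which the torus is
monotone Lagrangian and deduce Theorem \ref{main}.

\section{The torus}\label{torus}

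Let $\pi:\C^3\setminus\{0\}\to\CP^2$ be the projection, and consider the homogeneous
polynomials
\begin{equation}\label{FQP}
F=xyz-x^3-y^3,\qquad Q=yz-x^2,\qquad P=zQ^2-2Fy^2-y^5 .
\end{equation}
They satisfy
\begin{equation}\label{rel}
yz=Q+x^2,\qquad xQ=F+y^3,\qquad yP=F^2+Q^3 .
\end{equation}
The first two identities are immediate, and they give
$yzQ^2=Q^3+(xQ)^2=Q^3+(F+y^3)^2$, which is the third. Modulo $Q$ we have
$F\equiv-y^3$ and therefore $P\equiv y^5$. Hence
\begin{equation}\label{div}
P\mid F^2+Q^3 \qquad\text{and}\qquad Q\mid F^5+P^3 \qquad\text{in }\C[x,y,z].
\end{equation}

\begin{lemma}\label{chart}
The map $\Phi=(F,Q,P)$ is a biholomorphism from $\{QP\neq0\}\subset\C^3$ onto
$\C\times(\C^*)^2$, with inverse
\begin{equation}\label{inv}
y=\frac{F^2+Q^3}{P},\qquad x=\frac{F+y^3}{Q},\qquad z=\frac{P+2Fy^2+y^5}{Q^2}.
\end{equation}
Moreover, $dx\wedge dy\wedge dz=dF\wedge d\log Q\wedge d\log P$.
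\end{lemma}

\begin{proof}
The formulas \eqref{inv} define a holomorphic map $\Psi$ on $\C\times(\C^*)^2$, and
$\Psi\circ\Phi=\mathrm{id}$ on $\{QP\ne0\}$ by \eqref{FQP} and \eqref{rel}. So $\Phi$ is
injective there and has open image. On this image $\Phi\circ\Psi=\mathrm{id}$, and by
analytic continuation the same holds on all of $\C\times(\C^*)^2$. Next, \eqref{rel}
shows that $d\log P\equiv-d\log y$ modulo $dF,dQ$, and that $d\log Q\equiv-d\log x$
modulo $dF,dy$. Since $\del F/\del z=xy$, we get
$$dF\wedge d\log Q\wedge d\log P=dF\wedge d\log x\wedge d\log y=dx\wedge dy\wedge dz.
\qedhere$$
\end{proof}

Throughout the paper $\delta=1/4$, and $\eps\in(0,1/2)$ is a sufficiently small constant.

\begin{definition}
Set
$$\tT=\{\,|F|=1,\ |Q|=\eps,\ |P|=\delta\,\}\subset\C^3,\qquad T=\pi(\tT)\subset\CP^2 .$$
\end{definition}

By Lemma \ref{chart}, $\tT$ is a 3-torus with angular coordinates $\arg F$, $\arg Q$,
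$\arg P$. Since $|F|=1$ on $\tT$, the fibers of $\tT\to T$ are the orbits of scalar
multiplication by $S^1$, so $T=\tT/S^1$ is an embedded 2-torus. The scale-invariant
functions
\begin{equation}\label{coord}
\sigma+i\theta_1=\log(Q/\eps)-\tfrac23\log F,\qquad
\tau+i\theta_2=\log(P/\delta)-\tfrac53\log F
\end{equation}
are local holomorphic coordinates on $\CP^2\setminus\{FQP=0\}$. Their real parts are
single valued, and $T=\{\sigma=\tau=0\}$. Thus $T$ is real analytic and totally real.
We give it the orientation and the spin structure defined by the global frame
$(\del_{\theta_1},\del_{\theta_2})$.

\section{Computing the holomorphic discs bounded by $T$}\label{discs}

In this section $\CP^2$ carries its standard complex structure, and no symplectic form is
needed. We write $\D$ for the closed unit disc, with coordinate $w$.

\subsection{The relative homotopy classes}

The map $\pi$ is a $\C^*$-bundle, $\pi^{-1}(T)$ deformation retracts onto $\tT$, and
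$\C^3\setminus\{0\}\simeq S^5$. Therefore
$$\pi_2(\CP^2,T)\cong\pi_2(\C^3\setminus\{0\},\tT)\cong\pi_1(\tT)\cong\Z^3 .$$
Explicitly, a disc $u$ with boundary on $T$ lifts to a disc $\tu$ with boundary on
$\tT$. Its class is the triple $(f,q,p)$ of winding numbers of $F,Q,P$ along $\del\tu$.

\begin{lemma}\label{maslov}
The class $(f,q,p)$ has Maslov index $2f$.
\end{lemma}

\begin{proof}
By Lemma \ref{chart}, the form $dx\wedge dy\wedge dz$ takes the value $i^3F$ on the frame
of $\tT$ dual to $d\arg F$, $d\arg Q$, $d\arg P$. So $\mu(\tu)=2f$. The differential of
$\pi$ maps the bundle pair of $\tu$ onto that of $u$. Its kernel is the trivial pair
$(\C\tu,i\R\tu)$, of Maslov index $0$. Hence $\mu(u)=\mu(\tu)$.
\end{proof}

This is an instance of \cite[Lemma 3.1]{DA07}. We denote the Maslov index 2 classes by
$\gamma_{q,p}=(1,q,p)$.

\subsection{Discs as pairs of Blaschke products}

A \emph{Blaschke product} is a holomorphic function on $\D$ of modulus 1 on $\del\D$. It
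is a unit constant times a finite, possibly empty, product of factors
$(w-a)/(1-\bar aw)$ with $|a|<1$. So it is determined by its zeros, which can be
prescribed freely, and by its value at $1$. Its degree is its number of zeros. Divisibility
will refer to the ring of holomorphic functions on $\D$.

\begin{definition}
A pair $(g,h)$ of Blaschke products is \emph{admissible} if
$$\mathrm{(i)}\ \ h\mid w^2+\eps^3g^3,\qquad
\mathrm{(ii)}\ \ g\mid w^5+\delta^3h^3,\qquad
\mathrm{(iii)}\ \ g(0)\neq0 .$$
\end{definition}

Fix a point $t\in T$ and a lift $\tilde t\in\tT$ with $F(\tilde t)=1$. Write
$\Phi(\tilde t)=(1,\eps\kappa,\delta\lambda)$, with $\kappa,\lambda\in S^1$.

\begin{proposition}\label{corr}
The formula
\begin{equation}\label{disc}
\Phi\circ\tu(w)=\bigl(w,\ \eps g(w),\ \delta h(w)\bigr),\qquad u=\pi\circ\tu,
\end{equation}
gives a bijection between
\begin{itemize}
\item[-] holomorphic discs in the class $\gamma_{q,p}$ with a boundary marked point
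mapped to $t$, up to reparametrization, and
\item[-] admissible pairs with $\deg g=q$, $\deg h=p$, $g(1)=\kappa$ and $h(1)=\lambda$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $u$ be such a disc. It extends holomorphically across $\del\D$ by reflection, so it
has a holomorphic lift $v:\D\to\C^3\setminus\{0\}$. Take a holomorphic function $\ell$
with $\mathrm{Re}\,\ell=\frac13\log|F\circ v|$ on $\del\D$. Then $\tu=e^{-\ell}v$ is a
lift with boundary on $\tT$. By the maximum principle such a lift is unique up to a
constant in $S^1$, which we fix by sending the marked point to $\tilde t$. Now
$F$, $Q/\eps$ and $P/\delta$ pull back to Blaschke products of degrees $1$, $q$ and $p$.
The first is an automorphism of $\D$ taking the marked point to $1$, so exactly one
parametrization satisfies \eqref{disc}. Conditions (i) and (ii) follow from \eqref{div}.
If $g(0)=0$, then $F$ and $Q$ both vanish at $\tu(0)$, and so do $y$ and $x$ by
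\eqref{rel}. Then $F=xyz-x^3-y^3$ vanishes along $\tu$ to order at least two, which
contradicts $F\circ\tu=w$. This proves (iii).

Conversely, let $(g,h)$ be admissible, and substitute $(F,Q,P)=(w,\eps g,\delta h)$ in
\eqref{inv}. This gives meromorphic functions $x,y,z$ on $\D$ which satisfy \eqref{FQP}
and \eqref{rel}. By (i), $y$ is holomorphic, so $x$ and $z$ can only have poles at a zero
$b$ of $Q$. There $y(b)P(b)=b^2\neq0$ by (iii). Also
$$P^3(F+y^3)=FP^3+(F^2+Q^3)^3\equiv F\,(F^5+P^3)\equiv0 \pmod Q$$
by (ii). Hence $x=(F+y^3)/Q$ is holomorphic at $b$, and so is $z=(Q+x^2)/y$. The map
$\tu=(x,y,z)$ avoids the origin, because $F$ and $Q$ have no common zero on $\D$. It has
boundary on $\tT$ and $\tu(1)=\tilde t$, so $\pi\circ\tu$ is the required disc.
\end{proof}

\subsection{The ten families}

\begin{theorem}\label{count}
For small $\eps$ and all $\kappa,\lambda\in S^1$, the number of admissible pairs of
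degrees $(q,p)$ with $g(1)=\kappa$ and $h(1)=\lambda$ is given by the table below, and
is zero for all other degrees. Locally, each pair depends smoothly on $(\kappa,\lambda)$.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline
 & $q=0$ & $q=1$ & $q=2$ & $q=3$ & $q=4$ & $q=5$\\ \hline\hline
$p=0$ & $1$ & $5$ & $10$ & $10$ & $5$ & $1$\\ \hline
$p=1$ & $2$ & $4$ & $2$ & & & \\ \hline
$p=2$ & $1$ & & & & & \\ \hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
By Rouch\'e's theorem $w^2+\eps^3g^3$ has two zeros in $\D$, so $p\le2$ by (i).

\medskip\noindent\textbf{Case $p=0$.} Here $h=\lambda$ is constant, and the conditions
say that the zeros of $g$ are $q$ of the five simple roots of $w^5=-\delta^3\lambda^3$.
These roots lie inside the disc, so there are $\binom5q$ pairs.

\medskip\noindent\textbf{Case $q=0$.} In the same way, $g=\kappa$ and the zeros of $h$
are $p$ of the two roots of $w^2=-\eps^3\kappa^3$. There are $\binom2p$ pairs. In both
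cases the smooth dependence is clear.

\medskip\noindent\textbf{Case $p,q\geq1$.} We first locate the zeros. Let
$d(a,b)=|a-b|/|1-\bar ab|$ be the pseudo-hyperbolic metric on the open disc, so that
$d(0,a)=|a|$. If $a$ is a zero of $h$ and $b$ is a zero of $g$, then (i) gives
$|a|^2=\eps^3|g(a)|^3\le\eps^3d(a,b)^2$. Thus $|a|\le\frac12d(a,b)$, and the triangle
inequality yields
$$\tfrac12|b|\le d(a,b)\le2|b| .$$
By (ii), $|b|^5=\delta^3|h(b)|^3=2^{-6}\prod_{h(a)=0}d(a,b)^3$. Therefore
$$2^{-6}\bigl(\tfrac12|b|\bigr)^{3p}\le|b|^5\le2^{-6}\bigl(2|b|\bigr)^{3p}.$$
For $p=2$ this gives $|b|^5\le|b|^6$, which is impossible because $0<|b|<1$. So $p=1$, and
every zero of $g$ lies in the annulus
$$N=\{\,2^{-9}\le|w|^2\le2^{-3}\,\},$$
while the zero $a$ of $h$ satisfies $|a|\le\eps^{3/2}$.

Let $h_a$ be the Blaschke product of degree one with zero $a$ and $h_a(1)=\lambda$. For
$a=0$, the function $w^5+\delta^3h_a^3$ equals $w^3(w^2+\delta^3\lambda^3)$. It has exactly
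two zeros in $N$, both simple and interior to $N$. Hence there is an $r>0$, independent of
$\eps,\kappa,\lambda$, such that the same is true whenever $|a|\le r$. The two zeros move
smoothly with $(a,\lambda)$. We take $r$ so small that the disc $\{|a|\le r\}$ misses $N$,
and we assume $\eps^{3/2}\le r$.

Condition (ii) now says that the zeros of $g$ are $q$ of these two points, and then (iii)
holds automatically. Make one of the $\binom2q$ choices, and let $g_a$ be the resulting
Blaschke product with $g_a(1)=\kappa$. It remains to impose (i), which reads
$a^2=-\eps^3g_a(a)^3$. The function $a\mapsto-g_a(a)^3$ is smooth and nowhere zero on
$\{|a|\le r\}$, so it has a smooth square root $\rho$, with $0<|\rho|\le1$. Our equation
becomes
$$a=\pm\,\eps^{3/2}\rho(a).$$
The function $\rho$ does not involve $\eps$, and by compactness its derivative is bounded
uniformly in $\kappa$ and $\lambda$. So for small $\eps$ and either sign, the right-hand
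side is a contraction of $\{|a|\le r\}$. Each sign gives exactly one solution, which is
smooth in $(\kappa,\lambda)$ by the implicit function theorem. The two solutions differ
because $\rho\neq0$. This gives $2\binom2q$ pairs.
\end{proof}

\subsection{Regularity and orientation}

\begin{proposition}\label{reg}
For small $\eps$, every Maslov index 2 holomorphic disc with boundary on $T$ is regular.
The boundary evaluation map is a local diffeomorphism, with the same sign at all of these
discs.
\end{proposition}

\begin{proof}
Let $u$ be given by \eqref{disc}, and set $R=iw\,\del_wu$. Along the boundary, $R$ is the
velocity of the curve $s\mapsto u(e^{is})$, and by \eqref{coord}
$$d\theta_2(R)=\sum_{h(a)=0}\frac{1-|a|^2}{|e^{is}-a|^2}-\frac53 .$$
By (i) we have $|a|\le\eps^{3/2}$, so this is close to $p-\frac53$ and never vanishes.
Thus the boundary curve is immersed, and has rotation number zero with respect to the frame
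$(\del_{\theta_1},\del_{\theta_2})$.

By Theorem \ref{count}, $u$ belongs to a family of discs parametrized by
$(\kappa,\lambda)$. The family is smooth near $\del\D$ by \eqref{inv}, and hence on all of
$\D$ by Cauchy's formula. As the parameters vary, $u(1)$ moves in every direction of $T$.
Differentiating, we obtain a holomorphic section $V$ of $E=u^*T\CP^2$, tangent to $T$ along
$\del\D$, such that $(R(1),V(1))$ is a positive basis of the tangent plane of $T$.

The section $R\wedge V$ of $\Lambda^2E$ is holomorphic, real along the boundary, and
nonzero at $1$. By reflection it extends to a section of a line bundle of degree $\mu(u)=2$
on the doubled disc. It vanishes at $w=0$ and at the mirror image of this point. So these
zeros are simple and there are no others. Consequently $\del_wu$ and $V$ form a holomorphic
frame of $E$ over all of $\D$, and they give an isomorphism of holomorphic bundle pairs
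\begin{equation}\label{split}
\bigl(E,\ (u|_{\del\D})^*TT\bigr)\cong(T\D,T\del\D)\oplus(\C,\R).
\end{equation}
The summands have Maslov indices $2$ and $0$, so $\bar\del$ is surjective on both
\cite[Appendix C]{MS}, and $u$ is regular. The kernel is spanned by $V$ and the
infinitesimal reparametrizations. Hence the differential of the evaluation map has image
spanned by $R(1)$ and $V(1)$, and is an isomorphism.

Finally, the orientation of the kernel is determined, naturally with respect to
isomorphisms of bundle pairs, by the homotopy class of the trivialization of $TT$ along the
boundary; see \cite[Chapter 8]{FOOO} or \cite{CHO}. Since the rotation number is zero, our
trivialization $(\del_{\theta_1},\del_{\theta_2})$ is homotopic to $(R,V)$. So \eqref{split}
identifies the oriented kernel, the reparametrizations and the linearized evaluation map
with a model that does not depend on $u$. All the signs therefore agree.
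\end{proof}

\section{The monotone torus}\label{monotone}

We normalize $d^c$ so that $d^c\log|f|=d\arg f$ for holomorphic $f$, and $\omega_{FS}$ so
that $\pi^*\omega_{FS}=dd^c\log\|\cdot\|$.

\begin{proposition}\label{form}
There is a K\"ahler form $\omega$ on $\CP^2$, cohomologous to $\omega_{FS}$, for which $T$
is a monotone Lagrangian torus.
\end{proposition}

\begin{proof}
Consider the polynomial of degree 24
$$S=F\,(F^2+Q^3)(F^5+P^3)=F^8\Bigl(1+\frac{Q^3}{F^2}\Bigr)\Bigl(1+\frac{P^3}{F^5}\Bigr).$$
On $\tT$ the two fractions have moduli $\eps^3$ and $\delta^3$, both less than $1$. So $S$
does not vanish on $\tT$, and
\begin{equation}\label{argS}
d\arg S=8\,d\arg F+\text{(an exact form)}\qquad\text{on }\tT .
\end{equation}
By \eqref{div}, each of $F,Q,P$ divides $S$. Hence the functions $\sigma,\tau$ of
\eqref{coord} are defined on $U=\CP^2\setminus\{S=0\}$. On $U$, set
$$\chi=\sqrt{1+\sigma^2+\tau^2},\qquad
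k=\frac1{24}\Bigl(\log|S|+\frac\chi6\Bigr)-\log\|\cdot\| .$$
The function $\chi$ has positive definite Hessian in $(\sigma,\tau)$, so it is strictly
plurisubharmonic. Thus $\omega_{FS}+dd^ck=\frac1{144}dd^c\chi$ is a K\"ahler form on $U$.

We claim that $k\to-\infty$ along $\{S=0\}$. On the unit sphere of $\C^3$, each of
$\log|F|$, $\log|Q|$, $\log|P|$ has absolute value at most $C-\log|S|$ for some constant
$C$, again because these polynomials divide $S$. Therefore
$\chi\le1+|\sigma|+|\tau|\le C'-\frac{13}3\log|S|$. The claim follows since
$\frac{13}{3}<6$.

Choose a smooth convex function $m:\R\to\R$ which is constant near $-\infty$ and satisfies
$m(s)=s$ for $s\ge\min_Tk-1$. Then $0\le m'\le1$, and $m\circ k$ extends smoothly to
$\CP^2$. Define
$$\omega=\omega_{FS}+dd^c(m\circ k).$$
Near $\{S=0\}$ this form equals $\omega_{FS}$. On $U$ it equals
$$\bigl(1-m'(k)\bigr)\,\omega_{FS}+m'(k)\,\bigl(\omega_{FS}+dd^ck\bigr)
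+m''(k)\,dk\wedge d^ck,$$
a convex combination of two positive forms plus a nonnegative one. So $\omega$ is K\"ahler.

We have $\pi^*\omega=dd^c\varphi$ for $\varphi=\log\|\cdot\|+m\circ k$, and near $\tT$ this
potential is $\frac1{24}\log|S|+\frac1{144}\chi$. The differential of $\chi$ vanishes at
every point of $\tT$, so \eqref{argS} gives
$$d^c\varphi|_{\tT}=\tfrac13\,d\arg F+\text{(an exact form)}.$$
This form is closed, so $T$ is Lagrangian. By Stokes' theorem and Lemma \ref{maslov}, a disc
$u$ in the class $(f,q,p)$ has area
$$\int u^*\omega=\int_{\del\tu}d^c\varphi=\frac{2\pi}3f=\frac\pi3\,\mu(u).$$
Hence $T$ is monotone.
\end{proof}

\subsection{The monotone torus is exotic}\label{exotic}

We recall two known facts. Let $L\subset\CP^2$ be an oriented monotone Lagrangian torus with
a spin structure, and let $\gamma\in\pi_2(\CP^2,L)$ have Maslov index 2.

\begin{itemize}
\item[(1)] (\cite{EP}; see also \cite{BC}.) If $J$ is a compatible almost complex structure
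for which the discs in the class $\gamma$ are regular, then their moduli space with one
boundary marked point is a closed oriented surface. The degree $n_\gamma(L)$ of its
evaluation map to $L$ is independent of $J$, and depends on the orientation and spin
structure only through its sign. In particular, the number of classes with
$n_\gamma(L)\neq0$ is invariant under symplectomorphisms.
\item[(2)] This number is three for the Clifford torus \cite{CHO} and four for the Chekanov
torus (\cite{CS}, \cite[section 5]{DA07}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}]
The segment from $\omega$ to $\omega_{FS}$ consists of cohomologous K\"ahler forms. By
Moser's theorem there is a diffeomorphism $\psi$ of $\CP^2$ with $\psi^*\omega_{FS}=\omega$.
Let $L=\psi(T)$, and let $J$ be the image under $\psi$ of the standard complex structure.
Then $J$ is integrable and compatible with $\omega_{FS}$, and $L$ is monotone Lagrangian by
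Proposition \ref{form}. Part (a) follows from Proposition \ref{corr}, Theorem \ref{count}
and Proposition \ref{reg}. It shows that $n_\gamma(L)\ne0$ for exactly ten classes, so part
(b) follows from (1) and (2).
\end{proof}

\begin{remark}
The signs are not needed for part (b), since five of the ten counts are odd. With the signs,
the result does not depend on the choice of $J$, which here, as in \cite{V14}, comes from
Moser's theorem. By (1), the algebraic counts are the same for every regular compatible $J$.
By Gromov compactness and minimality of their area, the ten classes contain discs for every
compatible $J$, including the standard one.
\end{remark}

\begin{remark}
The class of a line is $H=(3,2,5)$. If we set $\beta=(1,0,2)$ and $\alpha=(0,-1,0)$, then
$$\gamma_{0,2}=\beta,\qquad\gamma_{q,1}=H-2\beta+(2-q)\alpha,\qquad
\gamma_{q,0}=2H-5\beta+(4-q)\alpha .$$
Write $X$, $Y$, $e^{-\Lambda}$ for the monomials attached to $\beta$, $\alpha$, $H$. Taking
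the common sign to be positive, Theorem \ref{count} gives the superpotential
$$W=X+2\,\frac{e^{-\Lambda}(1+Y)^2}{X^2}+\frac{e^{-2\Lambda}(1+Y)^5}{X^5Y},$$
which is the one computed for $T(1,4,25)$ in \cite{V14}. We expect $L$ to be Hamiltonian
isotopic to that torus. We do not prove this, and Theorem \ref{main} does not require it.
\end{remark}

\end{document}
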